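# An elementary proof of the duality theorem for associated forms of binary quartics and ternary cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alper, Isaev and Kruzhilin proved that the associated form of a nondegenerate binary quartic or ternary cubic is the tangent hyperplane to its orbit. The known proofs rest on the structure theory of the Milnor algebra. We give a proof of under a page that uses no commutative algebra, invariant theory or normal forms. Its one substantial step is an application of Liouville's theorem.

## 1. The theorem

Let $(n,d)$ be $(2,4)$ or $(3,3)$, and let $Q$ be the space of complex forms of degree $d$ in $z_1,\dots,z_n$. In both cases
$$\dim Q=n^2+1,\qquad n(d-2)=d .$$
Write $f_i=\partial f/\partial z_i$. A form $f\in Q$ is *nondegenerate* if $\nabla f=(f_1,\dots,f_n)$ vanishes only at the origin. This is equivalent to the nonvanishing of its discriminant.

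**The associated form.** For nondegenerate $f$, put
$$T=\operatorname{span}\{z_jf_i:1\le i,j\le n\}\subset Q .$$
Then $Q/T$ is the part of degree $n(d-2)$ of the Milnor algebra $M_f=\mathbb C[z]/(f_1,\dots,f_n)$. We shall prove that it is one-dimensional. Given a linear functional $\omega$ on $Q$ with kernel $T$, the *associated form* of $f$ is
$$\mathbf f(u)=\omega\big((u_1z_1+\dots+u_nz_n)^d\big).$$
The polar pairing turns it into an element $\Phi(f)$ of $Q^*$:
$$\Phi(f)(g)=\frac1{d!}\,g(\partial_u)\,\mathbf f\qquad(g\in Q).$$
The point $[\Phi(f)]\in\mathbb P(Q^*)$ does not depend on the choice of $\omega$. In [AIK] the scale is fixed by $\omega(H)=1$, where $H=\det(\partial^2f/\partial z_i\partial z_j)$ is the Hessian. The scale plays no role in the theorem, but we justify this normalization in Section 4.

**The Gauss map.** Let $O(f)=\mathrm{SL}_n\cdot[f]\subset\mathbb P(Q)$. Let $X$ be its closure and $\widehat X\subset Q$ the affine cone over $X$. If $X$ is a hypersurface, its Gauss map
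$$\varphi_f:X_{\rm reg}\to\mathbb P(Q)^*=\mathbb P(Q^*)$$
sends $[g]$ to the tangent hyperplane of $\widehat X$ at $g$.

**Theorem** ([AIK, Theorem 3.3]). *Let $f$ be any nondegenerate binary quartic or ternary cubic. Then $X$ is an irreducible hypersurface, smooth along $O(f)$, and*
$$[\Phi(g)]=\varphi_f([g])\qquad\text{for every }[g]\in O(f).$$

## 2. Previous proofs and what is new

The proof in [AIK] identifies both sides with $T$. It draws on the following results.

1. The $f_i$ form a system of parameters in a regular local ring, hence a regular sequence.
2. A complete intersection is Gorenstein, so the socle of $M_f$ is a line.
3. The Hessian spans the socle, which therefore lies in degree $n(d-2)$.
4. The $\mathrm{GL}_n$-orbit of $f$ has dimension $n^2$. This comes from the stability of nondegenerate forms or from the Hilbert series of a complete intersection.
5. The associated form is a Macaulay inverse system of $M_f$ [AI, Corollary 3.3].

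Item 5 can be replaced by a direct calculation with the polar pairing; see Isaev [I, Proposition 2.2] and Fedorchuk–Isaev [FI, Section 3]. This gives the simplest earlier proof that I know. Its identifications are formal, and its substance is the quoted fact that $T$ is a hyperplane.

**What is new** is a proof that uses none of items 1–5. Step 1 below shows directly, in a few lines, that $T$ is a hyperplane, using only the fact that $|\nabla f(z)|$ is comparable to $|z|^{d-1}$. The argument treats quartics and cubics together and has no exceptional orbits. Beyond calculus and linear algebra, the whole proof uses two textbook facts:

- A bounded entire function is constant (Liouville).
- An orbit of an algebraic group is a smooth variety, open in its closure [B, Proposition 1.8]. This is also implicit in [AIK], where the Gauss map is restricted to $O(f)$.

The conclusion of Step 1 is classical. It is the infinitesimal form of Jordan's theorem that a nondegenerate form of degree at least 3 has finite stabilizer; see [MM] and [OS]. I do not claim the general idea of deducing finiteness from boundedness. Steps 2 and 3 are the formal identifications from [AIK] and [I], proved here in full.

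## 3. Proof of the theorem

The function $|\nabla f|$ is continuous and positive on the unit sphere. By homogeneity, there are constants $\alpha,\beta>0$ such that
$$\alpha|z|^{d-1}\le|\nabla f(z)|\le\beta|z|^{d-1}\qquad(z\in\mathbb C^n).\tag{1}$$

**Step 1. $T$ is a hyperplane.** Since $\dim Q=n^2+1$, we must show that the $n^2$ forms $z_jf_i$ are linearly independent.

Suppose that $\sum A_{ij}z_jf_i=0$ for a matrix $A$. Then $\frac{\mathrm d}{\mathrm dt}f(e^{tA}z)=0$, so $f(Cz)=f(z)$ for every $C=e^{tA}$ with $t\in\mathbb C$. The chain rule gives
$$\nabla f(Cz)=(C^{-1})^{\mathsf T}\,\nabla f(z).$$
Apply (1) to both sides and maximize over $|z|=1$. In the operator norm, this gives
$$\alpha\|C\|^{d-1}\le\beta\|C^{-1}\| .$$
Replacing $t$ by $-t$ exchanges $C$ and $C^{-1}$. Hence $R=\max(\|C\|,\|C^{-1}\|)$ satisfies $R^{d-2}\le\beta/\alpha$. As $d\ge3$, the entire function $t\mapsto e^{tA}$ is bounded. By Liouville's theorem it is constant, so $A=0$.

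**Step 2. $T$ is the tangent space of $\widehat X$ at $f$.** Scalar matrices rescale $f$ by arbitrary nonzero factors, so $\widehat X$ is the closure of $\mathrm{GL}_n\cdot f$. This orbit is irreducible, smooth, open in $\widehat X$, and of dimension at most $n^2$. Its tangent space at $f$ contains all the vectors
$$\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}f(e^{tA}z)=\sum A_{ij}z_jf_i ,$$
so it contains $T$. Since $\dim T=n^2$, it equals $T$. Thus $X$ is an irreducible hypersurface, smooth along $O(f)$, and $\varphi_f([f])=T$.

**Step 3. $T$ is the kernel of $\Phi(f)$.** For $g\in Q$ we have $g(\partial_u)(u\cdot z)^d=d!\,g(z)$, as one checks on monomials. Applying $\omega$ gives $\Phi(f)(g)=\omega(g)$. So $\ker\Phi(f)=T$.

Steps 2 and 3 give $[\Phi(f)]=\varphi_f([f])$. If $[g]\in O(f)$, then $g$ is nondegenerate and $O(g)=O(f)$. Therefore $[\Phi(g)]=\varphi_g([g])=\varphi_f([g])$. ∎

The proof is complete, and nothing below is used in it.

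## 4. The Hessian normalization

The normalization $\omega(H)=1$ requires $H\notin T$. This is usually quoted from item 3 of Section 2, but it also follows quickly from (1). The integral used here is the Gaussian form of the Grothendieck residue, known from Landau–Ginzburg models [V], [CL]. We need no residue theory.

**Proposition.** *Put $w=e^{-|\nabla f|^2}$, and for $g\in Q$ put*
$$L(g)=\int_{\mathbb C^n}g\,\overline H\,w\;\mathrm dV .$$
*Then $L$ vanishes on $T$ and $L(H)>0$. Hence $Q=T\oplus\mathbb CH$, and the normalized associated form is $\Phi(f)=L/L(H)$.*

*Proof.* By (1), $w$ decays faster than any power of $|z|$, so the integral converges.

Write $\mathrm dz=\mathrm dz_1\wedge\dots\wedge\mathrm dz_n$. Fix $i,j$ and set
$$\eta=z_j\,w\;\mathrm dz\wedge\bigwedge_{k\ne i}\mathrm d\overline{f_k}.$$
We have $\mathrm dw=-w\sum_k(\overline{f_k}\,\mathrm df_k+f_k\,\mathrm d\overline{f_k})$. In $\mathrm d\eta$, the factor $\mathrm dz$ kills $\mathrm dz_j$ and every $\mathrm df_k$, while the last factor kills $\mathrm d\overline{f_k}$ for $k\neq i$. Hence
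$$\mathrm d\eta=\pm z_jf_i\,w\;\mathrm dz\wedge\mathrm d\overline{f_1}\wedge\dots\wedge\mathrm d\overline{f_n}=\pm z_jf_i\,\overline H\,w\;\mathrm dz\wedge\mathrm d\bar z .$$
Stokes' theorem on balls of radius tending to infinity gives $L(z_jf_i)=0$.

Since $L(H)=\int|H|^2w\,\mathrm dV$, it remains to show that $H$ is not identically zero. By (1) and $d\ge3$, the function $|z|^2-|\nabla f(z)|^2$ attains a maximum at some point $p$. Restrict it to a complex line $s\mapsto p+sv$. Its Laplacian at $s=0$ is
$$4\big(|v|^2-|f''(p)v|^2\big),$$
where $f''$ is the Hessian matrix. This is nonpositive for every $v$, so $f''(p)$ is injective and $H(p)\ne0$. ∎

## 5. Two consequences

The involution property and the contravariant formulas are obtained in [AIK] from normal forms. They can instead be read off from the theorem. From now on $\omega(H)=1$.

### The involution

Rename $u$ as $z$, so that $\mathbf f\in Q$.

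**Corollary 1.** *A nonzero $g\in Q$ is proportional to $\mathbf f$ if and only if $f_i(\partial)\,g_j=0$ for all $i,j$. If $\mathbf f$ is nondegenerate, then its associated form is proportional to $f$.*

*Proof.* On forms of a fixed degree, the pairing $\langle p,q\rangle=p(\partial)q$ is symmetric and nondegenerate. By Step 3, $\mathbf f$ spans $T^\perp$. The first claim follows because $\langle z_jf_i,g\rangle=\langle f_i,g_j\rangle$. The condition is symmetric in $f$ and $g$, which gives the second claim. ∎

For two members of the family $z_1^4+tz_1^2z_2^2+z_2^4$ with parameters $t$ and $s$, the condition reads $st=-12$. For the family $z_1^3+z_2^3+z_3^3+tz_1z_2z_3$ it reads $st=-18$.

### The contravariant formulas

We use the classical $\mathrm{SL}_n$-invariants $I_k$ of degree $k$, normalized as in [AIK, Section 3].

- On quartics $az_1^4+6bz_1^2z_2^2+cz_2^4$, one has $I_2=ac+3b^2$ and $I_3=abc-b^3$. The discriminant is $\Delta=I_2^3-27I_3^2$.
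- On cubics $az_1^3+bz_2^3+cz_3^3+6mz_1z_2z_3$, with $r=abc$, one has $I_4=rm-m^4$ and $I_6=r^2-20rm^3-8m^6$. The discriminant is $\Delta=I_6^2+64I_4^3$.

Let $E\subset Q$ be the linear subspace of forms of the displayed shape. Write $DI_k\in Q^*$ for the differential of $I_k$ at $f$.

**Corollary 2.** *For nondegenerate quartics and cubics respectively,*
$$\Delta\Phi=\frac{2I_2\,DI_3-3I_3\,DI_2}{48},\qquad \Delta\Phi=\frac{3I_6\,DI_4-2I_4\,DI_6}{108}.$$

*Proof.* Let $\lambda\in Q^*$ be the numerator. It kills $\mathfrak{sl}_n\cdot f$ by invariance, and it kills $f$ by Euler's identity. So it kills $T$, and $\lambda=\lambda(H)\,\Phi(f)$. It remains to compute the invariant polynomial $\lambda(H)$.

For a quartic in $E$,
$$H=144\big(ab\,z_1^4+(ac-3b^2)z_1^2z_2^2+bc\,z_2^4\big)\in E .$$
Hence $DI_2(H)=432I_3$ and $DI_3(H)=24I_2^2$, so $\lambda(H)=48\Delta$.

For a cubic in $E$,
$$H=216\big((r+2m^3)z_1z_2z_3-m^2(az_1^3+bz_2^3+cz_3^3)\big)\in E .$$
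Hence $DI_4(H)=36I_6$ and $DI_6(H)=-3456I_4^2$, so $\lambda(H)=108\Delta$.

For nondegenerate $f\in E$, the differential of the action map $\mathrm{GL}_n\times E\to Q$ at $(1,f)$ has image $T+E\supset T+\mathbb CH=Q$. Thus $\mathrm{SL}_n\cdot E=\mathrm{GL}_n\cdot E$ is Zariski dense, and the identities for $\lambda(H)$ hold on all of $Q$. ∎

These are the formulas of [AIK, Section 4], written in terms of the classical evectants $DI_k$. In the notation used there, $DI_4$ is minus the Pippian and $DI_6$ is twice the Quippian. Under $u=(-z_2,z_1)$, the evectants $DI_2$ and $DI_3$ become $f$ and $H/144$.

**Remark.** The separate uniqueness statement for equivariant involutions, [AIK, Theorem 3.2], is independent of the duality theorem and is not treated here. For $n=2$ it needs a small amendment: the linear involution $\iota(f)(z_1,z_2)=f(-z_2,z_1)$ also satisfies $\iota(C\cdot f)=(C^{-1})^{\mathsf T}\cdot\iota(f)$ for $C\in\mathrm{SL}_2$.
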